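\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\non}{\mathrm{non}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Polynomial rates for strong approximation of hypoelliptic SDEs]{A necessary and sufficient condition for polynomial rates in adaptive strong approximation of hypoelliptic SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are stochastic differential equations (SDEs) with smooth coefficients for which no method based on adaptively chosen evaluations of the driving Brownian motion converges with a polynomial rate. We determine exactly when this happens for hypoelliptic systems whose coefficients have polynomially growing derivatives and whose solution has finite moments. Let $\Lambda$ be the largest norm of the linearized flow along the solution. Some adaptive method has a polynomial rate if and only if $\Lambda$ has a finite moment of some positive order, and in that case a truncated equidistant Euler scheme has one too. For additive noise and for fully non-commutative noise we express the optimal adaptive and nonadaptive $L_p$-orders through the tail index of $\Lambda$, whenever they are below the classical values $1$ and $1/2$. No monotonicity or exponential integrability is assumed.
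\end{abstract}

\maketitle

\section{Introduction}

Fix $d,m\in\N$ and $T\in(0,\infty)$, and let $X$ be the strong solution of the autonomous SDE
\begin{equation}\label{sde}
\begin{aligned}
dX(t)&=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,T],\\
X(0)&=x_0,
\end{aligned}
\end{equation}
where $x_0\in\R^d$, the coefficients $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ are smooth, and $W$ is an $m$-dimensional Brownian motion. For which equations can $X$ be approximated from $n$ values of $W$ with a mean error that decays like a negative power of $n$? This question opens the article \cite{Y}. Finding conditions that are both necessary and sufficient is described as a long-term goal of the area in \cite{GJS}, see also \cite{MY18}.

Many sufficient conditions are known. They include global Lipschitz continuity, global monotonicity \cite{HJK}, and exponential integrability of a local monotonicity constant \cite{HJ}. The It\^o--Alekseev--Gr\"obner formula \cite{HHJM,DFJS} derives error bounds from moment bounds for the derivatives of the flow. See \cite{MY24} for a survey.

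In the opposite direction there are counterexamples. The Euler scheme may have no polynomial rate although the coefficients are smooth and bounded \cite{HHJ}. For such coefficients all nonadaptive methods may converge arbitrarily slowly \cite{JMY,GJS}, and Yaroslavtseva \cite{Y} proved the same for adaptive methods. Polynomial growth of the derivatives of the coefficients guarantees neither a polynomial nonadaptive rate \cite{MY18} nor H\"older dependence on the initial value \cite{JKMY}. These results concern specially constructed equations and do not tell us how to recognize a hard one.

In this article we answer the question for all equations \eqref{sde} whose coefficients have polynomially growing derivatives, whose solution has finite moments, and which satisfy H\"ormander's condition along the solution. This covers every everywhere hypoelliptic SDE with polynomial coefficients and finite moments. Let $J(s,t)$ be the derivative of $X(t)$ with respect to $X(s)$, and put
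\begin{equation}\label{kappa}
\Lambda=\sup_{0\le s\le t\le T}\|J(s,t)\|,\qquad \kappa=\sup\{q\ge0:\EE\Lambda^q<\infty\}\in[0,\infty].
\end{equation}
We prove that the following statements are equivalent.
\begin{itemize}
\item[(a)] Adaptive methods can approximate $X(t)$ with a polynomial rate, uniformly in $t\in[0,T]$.
\item[(b)] The equidistant Euler scheme with truncated output does so.
\item[(c)] $\kappa>0$.
\end{itemize}
If $\sigma(x_0)$ has rank $d$, it is enough to consider $t=T$.

The number $\kappa$ also determines the rate. For additive noise the best $L_p$-orders of nonadaptive and of adaptive methods are
\[
\frac{\kappa}{p}\qquad\text{and}\qquad\frac{\kappa}{p(1-\kappa)_+},
\]
respectively, as long as these numbers are below $1$. For fully non-commutative noise they are $\kappa/(2p)$ and $\kappa/(p(2-\kappa)_+)$, as long as these are below $1/2$. In both cases the Euler scheme has the best nonadaptive order in this range. The thresholds $\kappa=p$ and $\kappa=p/(p+1)$ for additive noise agree with the moments that appear in the asymptotic constants of M\"uller-Gronbach \cite{M} for scalar equations with Lipschitz coefficients.

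As an illustration we evaluate the criterion for the equations
\begin{equation}\label{ex}
dX(t)=\mathrm i\,|X(t)|^{2\ell}X(t)\,dt+dW(t),\qquad X(0)=0,
\end{equation}
in $\mathbb C=\R^2$, where $\ell\in\N$ and $m=2$. For every $\ell$, $|X|$ is the modulus of a planar Brownian motion. Nevertheless the Euler scheme has order $1$ in every $L_p$ if $\ell=1$, the best orders are positive but tend to zero as $p\to\infty$ if $\ell=2$, and no adaptive method has a polynomial rate if $\ell\ge3$.

The main difficulty is that a large derivative need not cause a large error. If the linearized flow amplifies by a factor $M$, Taylor's formula only controls perturbations of size $M^{-2}$, and these grow no further than $M^{-1}$. Proposition \ref{dist} shows that under hypoelliptic noise the linearization remains valid until the perturbation is almost macroscopic. The exceptional event is small even in comparison with the rare event $\{\Lambda\ge M/2\}$. The proof uses the positions of the solution as coordinates on Wiener space. In these coordinates the Jacobian is, locally and up to a very small error, a polynomial of bounded degree in each variable. Replacing smooth maps by Taylor polynomials on small cubes is an idea familiar from Yomdin \cite{Yo}, and Gaussian relatives of our Lemma \ref{poly} appear in \cite{Ka,KM}. As in \cite{JMY,Y}, the lower bounds then come from perturbations of $W$ that the method cannot see.

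Our results do not cover derivatives of superpolynomial growth, or methods that use other functionals of $W$ than point evaluations.

The paper is organized as follows. Section \ref{not} contains notation, Section \ref{setting} the assumptions, and Section \ref{methods} the classes of methods. The results are stated in Section \ref{results}. Section \ref{lin} is devoted to the linearization of the flow, and Sections \ref{lower}--\ref{example} contain the proofs of the three theorems.

\section{Notation}\label{not}

We write $\|\cdot\|$ for Euclidean norms and the induced operator norms, $B(x,r)$ for closed balls, and $a_+=\max(a,0)$. A quotient with positive numerator and denominator zero equals $\infty$. The Lie bracket of two vector fields is $[V,U]=DU\,V-DV\,U$. For a piecewise linear $h\colon[0,T]\to\R^m$ with $h(0)=0$ we put $\|h\|_H^2=\int_0^T\|\dot h(t)\|^2dt$.

\section{A class of SDEs with smooth coefficients of polynomial growth}\label{setting}

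Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$ and put $\sigma_0=\mu-\frac12\sum_{i=1}^mD\sigma_i\,\sigma_i$. For a finite set $\cV$ of vector fields let
\[
\cV^0=\cV,\qquad \cV^{l+1}=\cV^l\cup\{[\sigma_i,U]:U\in\cV^l,\ 0\le i\le m\}.
\]
We call $\cV$ \emph{generating} if, for some $l$, the smallest eigenvalue $\lambda_l(x)$ of $\sum_{U\in\cV^l}U(x)U(x)^\top$ satisfies $\sup_{t\in[0,T]}\EE[\lambda_l(X(t))^{-q}]<\infty$ for all $q>0$. Throughout we assume the following.
\begin{itemize}
\item[(A1)] $\mu$ and $\sigma$ are smooth, and they and each of their derivatives grow at most polynomially.
\item[(A2)] The solution exists on $[0,T]$ and $\EE\sup_{t\le T}\|X(t)\|^q<\infty$ for all $q>0$.
\item[(A3)] $\{\sigma_1,\dots,\sigma_m\}$ is generating.
\end{itemize}
Let $J$ solve the variational equation
\[
dJ(t)=D\mu(X(t))J(t)\,dt+\sum_{i=1}^mD\sigma_i(X(t))J(t)\,dW_i(t),\qquad J(0)=\mathrm{Id},
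\]
put $J(s,t)=J(t)J(s)^{-1}$, and define $\Lambda$ and $\kappa$ by \eqref{kappa}.

The noise is \emph{additive} if $\sigma$ is constant. We call it \emph{fully non-commutative} if the set $\{[\sigma_{i'},\sigma_i]:1\le i,i'\le m,\ i\ne i'\}$ is generating as well. Put
\[
(\gamma_-,\gamma_+)=\begin{cases}(1,1)&\text{for additive noise},\\ (1/2,1/2)&\text{for fully non-commutative noise},\\ (1/2,2)&\text{otherwise}.\end{cases}
\]

\begin{rem}
By (A2), condition (A3) holds if $\lambda_l(x)\ge c^{-1}(1+\|x\|)^{-c}$ for some $l$ and $c$. For polynomial coefficients this follows from the parabolic H\"ormander condition at every point. Indeed, by Hilbert's basis theorem some $\cV^l$ spans $\R^d$ everywhere, and by the {\L}ojasiewicz inequality the positive polynomial $\det\sum_{U\in\cV^l}UU^\top$ decays at most polynomially.
\end{rem}

\begin{rem}
Without (A3) the equivalence of (a) and (c) fails. The solution of $dX_1=dW$, $dX_2=X_1^4X_2\,dt$, $X(0)=0$, is $(W,0)$, while $\Lambda=\exp(\int_0^TW^4\,dt)$ and $\kappa=0$.
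\end{rem}

\section{Adaptive and nonadaptive strong approximations}\label{methods}

We use sequential methods as in \cite{M,Y}. An \emph{adaptive method} evaluates $W$ at a first site in $[0,T]$. After each evaluation it either chooses a further site or stops and returns a vector $\widehat X\in\R^d$. All choices are measurable functions of the values observed so far. The number $\nu$ of evaluations is required to be finite almost surely. The method is \emph{nonadaptive} if $\nu$ and the sites are deterministic.

For $p\in[1,\infty)$, $n\in\N$ and $t\in[0,T]$ let
\[
e^{\ad}_{n,p}(t)=\inf\bigl\{(\EE\|X(t)-\widehat X\|^p)^{1/p}:\widehat X\text{ adaptive},\ \EE\nu\le n\bigr\},
\]
and define $e^{\non}_{n,p}(t)$ in the same way with nonadaptive methods. The optimal orders are
\begin{equation}\label{orders}
\rho_p^{*}=\sup\Bigl\{\rho\ge0:\sup_{t\in[0,T]}e^{*}_{n,p}(t)=O(n^{-\rho})\Bigr\},\qquad *\in\{\ad,\non\}.
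\end{equation}
We denote by $Y_n$ the time-continuous Euler scheme with step size $T/n$, that is, $Y_n(0)=x_0$ and
\[
dY_n(t)=\mu(Y_n(\underline t))\,dt+\sigma(Y_n(\underline t))\,dW(t),\qquad \underline t=\lfloor nt/T\rfloor\, T/n.
\]
For $\vartheta>0$ its truncation $Y_n^\vartheta(t)=Y_n(t)1_{\{\|Y_n(t)\|\le n^\vartheta\}}$ is a nonadaptive method with at most $n$ evaluations.

\section{Main results}\label{results}

The first theorem bounds the tail of $\Lambda$ by the performance of an arbitrary method.

\begin{theorem}\label{t1}
For all $\vartheta,D>0$ there exists $C>0$ such that for all $n\in\N$ and every family $(\widehat X_t)_{t\in[0,T]}$ of adaptive methods, with $\nu_t$ evaluations,
\[
\PP(\Lambda>n^{\gamma_++\vartheta})\le Cn^{\vartheta}\sup_{t\in[0,T]}\Bigl(\PP(\|X(t)-\widehat X_t\|>n^{-\vartheta})+\PP(\nu_t>n)\Bigr)+Cn^{-D}.
\]
If $\sigma(x_0)$ has rank $d$, the supremum may be replaced by the value at $t=T$.
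\end{theorem}

The second theorem provides upper error bounds.

\begin{theorem}\label{t2}
Let $p\in[1,\infty)$ and $0<q<\kappa$.
\begin{itemize}
\item[(i)] If $q<p$ then $\EE\min\bigl(1,\sup_{t\le T}\|X(t)-Y_n(t)\|\bigr)^p=O(n^{-\gamma_-q})$.
\item[(ii)] If $q<p/(1+\gamma_-p)$ then $\rho_p^{\ad}\ge\gamma_-q/(p(1-\gamma_-q))$.
\end{itemize}
\end{theorem}

Together they give the following estimates. If $\gamma_-=\gamma_+$, the two sides coincide whenever the left-hand side is smaller than $\gamma_-$.

\begin{cor}\label{c1}
For all $p\in[1,\infty)$,
\begin{align*}
\min\Bigl(\gamma_-,\frac{\gamma_-\kappa}{p}\Bigr)&\le\rho_p^{\non}\le\frac{\gamma_+\kappa}{p},\\
\min\Bigl(\gamma_-,\frac{\gamma_-\kappa}{p(1-\gamma_-\kappa)_+}\Bigr)&\le\rho_p^{\ad}\le\frac{\gamma_+\kappa}{p(1-\gamma_+\kappa)_+}.
\end{align*}
Every positive order below $\gamma_-\min(1,\kappa/p)$ is achieved by $Y_n^\vartheta$ for small $\vartheta$. If $\sigma(x_0)$ has rank $d$, the same inequalities hold when only $t=T$ is considered in \eqref{orders}.
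\end{cor}

\begin{proof}
If $\|X(t)\|\le n^\vartheta-1$ then $\|X(t)-Y_n^\vartheta(t)\|\le2n^\vartheta\min(1,\|X(t)-Y_n(t)\|)$. By (A2) the remaining event contributes less than any power of $1/n$. So the lower bounds for the orders follow from Theorem \ref{t2}.

Suppose that nonadaptive methods achieve the order $\rho>0$. Theorem \ref{t1} and Markov's inequality give $\PP(\Lambda>n^{\gamma_++\vartheta})=O(n^{(1+p)\vartheta-\rho p})$ for every $\vartheta>0$. Hence $\gamma_+\kappa\ge\rho p$. If adaptive methods achieve the order $\rho$, apply Theorem \ref{t1} to methods with $\EE\nu_t\le\lceil n^{1/(1+\rho p)}\rceil$. This gives $\gamma_+\kappa\ge\rho p/(1+\rho p)$, which is the last inequality.
\end{proof}

The characterization announced in the introduction is an immediate consequence.

\begin{cor}\label{c2}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\rho_1^{\ad}>0$.
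\item[(b)] For every $p\in[1,\infty)$ there exist $\vartheta,\rho>0$ such that $\sup_{t\le T}\EE\|X(t)-Y_n^\vartheta(t)\|^p=O(n^{-\rho})$.
\item[(c)] $\EE\Lambda^q<\infty$ for some $q>0$.
\end{itemize}
If $\sigma(x_0)$ has rank $d$, they hold if and only if $e^{\ad}_{n,1}(T)=O(n^{-\rho})$ for some $\rho>0$.
\end{cor}

All three possibilities $\kappa=\infty$, $0<\kappa<\infty$ and $\kappa=0$ occur for polynomial drifts in the plane.

\begin{theorem}\label{t3}
The SDE \eqref{ex} satisfies {\rm(A1)--(A3)}. If $\ell=1$ then $\kappa=\infty$. If $\ell=2$ then $0<\kappa<\infty$. If $\ell\ge3$ then $\PP(\Lambda>y)\ge\exp(-C(\ln y)^{3/(2\ell-1)})$ for some $C$ and all large $y$, so that $\kappa=0$.
\end{theorem}

\begin{cor}
Consider the approximation of $X(T)$ for the SDE \eqref{ex}. If $\ell=2$ and $p>\kappa$, the optimal nonadaptive order is $\kappa/p$ and the optimal adaptive order is strictly larger. If $\ell\ge3$ then $\lim_{n\to\infty}n^\rho e_{n,1}^{\ad}(T)=\infty$ for every $\rho>0$.
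\end{cor}

\begin{proof}
The first statement follows from Corollary \ref{c1}. For $\ell\ge3$, Theorem \ref{t3} and Theorem \ref{t1}, used with $n^2$ in place of $n$, yield $n^{-\vartheta}\le Cn^{2\vartheta}(n^{2\vartheta}e^{\ad}_{n,1}(T)+n^{-1})$ for large $n$. Here $\vartheta>0$ is arbitrary.
\end{proof}

\section{Linearization of the flow}\label{lin}

\subsection{Localization}
Fix $\theta\in(0,1/20)$. Let $M$ be a large parameter and put
\[
k=\lceil7/\theta\rceil,\qquad\eta=M^{-\theta/(4k)},\qquad R=M^\varepsilon .
\]
The letter $c$ denotes positive constants that may change from line to line. They depend on the SDE and on $\theta$, but \emph{not on $\varepsilon$}. The number $\varepsilon>0$ is chosen last. We take it so small that each of the finitely many powers $R^c$ below is dominated by the fixed positive power of $M$ with which it is compared. All statements are meant for sufficiently large $M$.

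A quantity is \emph{negligible}, written $\negl$, if it is $O(M^{-D})$ for every $D$, uniformly in all indices involved. An event is negligible if its probability is. If every moment of a random variable $Z$ is bounded uniformly in $M$, then $\{|Z|>R\}$ is negligible. A union of polynomially many negligible events is negligible.

Multiply the coefficients by $\chi(\cdot/R)$, where $\chi$ is a fixed smooth function with compact support that equals one on $B(0,2)$. For additive noise leave $\sigma$ unchanged. In Sections \ref{lin}--\ref{upper} the symbols $\mu,\sigma_0,\dots,\sigma_m$ refer to the modified equation, while $X$ and $\Lambda$ keep their meaning. Choose $l$ that works for the generating sets under consideration. Let $\mathcal U$ consist of $\sigma_0,\dots,\sigma_m$ and their iterated brackets of length at most $l+10$. By (A1) there is $L=R^c\ge R$ that bounds $\mu$ and all $U\in\mathcal U$, together with their derivatives up to order $k+d+10$. Let $N$ be a power of two with
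\[
\tau=T/N\in(L^{-2}/2,L^{-2}].
\]
Put $t_j=j\tau$ and call $[t_{j-1},t_j]$ the $j$-th \emph{block}.

Let $\varphi_{s,t}$ be the flow of smooth diffeomorphisms of the modified equation \cite{Ku}. For integers $0\le a\le b\le N$ put
\[
\Phi_{a,b}=\varphi_{t_a,t_b},\qquad x_b=\Phi_{0,b}(x_0),\qquad J_{a,b}=D\Phi_{a,b}(x_a).
\]
For a vector field $U$ and $s$ in the $j$-th block put
\[
A_j^U(s,z)=D\varphi_{t_{j-1},s}(z)^{-1}U(\varphi_{t_{j-1},s}(z)),\qquad A_j^U(s)=A_j^U(s,x_{j-1}).
\]
By It\^o's formula,
\begin{equation}\label{ito}
dA_j^U=A_j^{\mathcal LU}ds+\sum_{i=1}^mA_j^{[\sigma_i,U]}dW_i,\qquad \mathcal LU=[\sigma_0,U]+\frac12\sum_{i=1}^m[\sigma_i,[\sigma_i,U]].
\end{equation}

We use the rough path version of the flow, see \cite[Chapters 8, 9 and 11]{FH}. It is defined on a set of paths of full measure that is invariant under all piecewise linear shifts $h$. On this set, simultaneously for all such $h$,
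\begin{equation}\label{shift}
\begin{gathered}
\Phi_{j-1,j}(z;W+h)=\Phi_{j-1,j}(Z(t_j);W),\\
\dot Z(s)=\sum_{i=1}^mA_j^{\sigma_i}(s,Z(s))\,\dot h_i(s),\qquad Z(t_{j-1})=z.
\end{gathered}
\end{equation}
For smooth driving paths this is the chain rule, and it extends by continuity.

\begin{lemma}\label{good}
There exist $K=R^c\ge L$ and an event $\cG$ with negligible complement on which the following holds for every block $j$.
\begin{itemize}
\item[(i)] $\sup_{t\le T}\|X(t)\|\le R$. In particular, $x_b=X(t_b)$ and $J_{a,b}=J(t_a,t_b)$.
\item[(ii)] For $s$ in the block, $z\in B(x_{j-1},1)$ and $U\in\mathcal U$, the functions $D\varphi_{t_{j-1},s}(z)^{\pm1}$ and $A_j^U(s,z)$ and their $z$-derivatives up to order $k+2$ are bounded by $K$. Moreover, $A_j^U(\cdot,z)$ and $D_zA_j^U(\cdot,z)$ are $1/3$-H\"older continuous with constant $K$.
\item[(iii)] For every unit vector $\xi\in\R^d$ there exist $s$ in the block and $U\in\{\sigma_1,\dots,\sigma_m\}$ with $|\langle\xi,A_j^U(s)\rangle|\ge1/K$. For fully non-commutative noise the same holds with some $U=[\sigma_{i'},\sigma_i]$, $1\le i\ne i'\le m$.
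\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (A2). Condition on the past at time $t_{j-1}$ and rescale the block to $[0,1]$. The coefficients become $\tau\mu$ and $\sqrt\tau\sigma_i$, which are bounded by one together with their derivatives up to order $k+d+10$. The standard moment estimates for flows \cite{Ku}, Sobolev's embedding and Kolmogorov's criterion now apply with constants independent of $M$. This gives (ii).

Part (iii) is the usual argument for H\"ormander's theorem, with attention to the dependence on $R$. We use Norris' lemma \cite[Lemma 2.3.2]{Nu} in the following form. Let $dZ=a\,du+b\,dB$ on $[0,1]$, where $B$ is a Brownian motion and $a$ is an It\^o process. If the suprema of $a$, $b$ and the It\^o coefficients of $a$ have all moments, then for all $q>0$ and $\alpha\in(0,1)$,
\[
\PP\Bigl(\int_0^1Z^2<\alpha^{10},\ \int_0^1(a^2+\|b\|^2)\ge\alpha\Bigr)\le C_q\alpha^q,
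\]
where $C_q$ depends only on $q$ and on bounds for these moments.

Let $\cV$ be the generating set in question. Fix $\xi$ and put $Z_U(u)=\langle\xi,A_j^U(t_{j-1}+\tau u)\rangle/L$. By (i) and Markov's inequality, outside a negligible event that depends only on $x_{j-1}$,
\begin{equation}\label{start}
\sum_{U\in\cV^l}Z_U(0)^2\ge R^{-1}L^{-2}.
\end{equation}
Let $\alpha\le\tau^2$. By \eqref{ito} and Norris' lemma, outside an event of probability $C_q\alpha^q$, the inequality $\int Z_U^2<\alpha^{20}$ implies $\int Z_{\mathcal LU}^2<\alpha$ and $\int Z_{[\sigma_i,U]}^2<\alpha$ for $1\le i\le m$. Two applications therefore control $Z_{[\sigma_0,U]}$ as well. The same inequality implies $|Z_U(0)|<\alpha$, unless the $1/3$-H\"older constant of $Z_U$ exceeds $1/\alpha$. All moments involved are bounded uniformly in $M$.

By iteration we find $c$ such that, outside a negligible event, $\max_{U\in\cV}\sup|Z_U|<\tau^c$ implies $\max_{U\in\cV^l}|Z_U(0)|<\tau^2$. The latter contradicts \eqref{start}. Hence $\max_{U\in\cV}\sup|Z_U|\ge\tau^c$ outside a negligible event. Apply this to all $\xi$ in a net of the sphere with mesh $\tau^c/(2R)$. Since $Z_U$ is $R$-Lipschitz in $\xi$ outside a negligible event, (iii) follows.
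\end{proof}

Divide every block into $N_1=\lceil8K^6\rceil$ intervals of equal length, called \emph{subblocks}. By (ii), the function $\langle\xi,A_j^U(\cdot)\rangle$ in (iii) has constant sign and modulus at least $1/(2K)$ on a whole subblock.

\subsection{Polynomials of bounded degree in each variable}

\begin{lemma}\label{poly}
For every $D\in\N$ there exists $c_D\in(0,1)$ with the following property. Let $P$ be a polynomial on $\R^n$ with values in a normed space and with degree at most $D$ in each variable. Let $\alpha\in(0,1]$ and $0<r\le c_D(\alpha/n)^{D+1}$, and let $V$ be uniformly distributed on $[0,1]^n$. Then for all $y>0$,
\[
\PP\Bigl(\sup_{w\in[-r,r]^n}\|P(V+w)-P(V)\|>\alpha\max(y,\|P(V)\|)\Bigr)\le\alpha\,\PP(\|P(V)\|\ge y).
\]
\end{lemma}

\begin{proof}
Put $\beta=\alpha/(4n)$ and let $e_j$ be the $j$-th unit vector. With suprema over $w\in[-r,r]^j\times\{0\}^{n-j}$ define
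\[
S_j(x)=\sup_w\|P(x+w)\|,\qquad O_j(x)=\sup_w\|P(x+w)-P(x+w-w_je_j)\|.
\]
Let $E_j=\{O_j>\beta\max(2y,S_{j-1})\}$ and $E=\bigcup_{j=1}^nE_j$.

Fix all coordinates except $t=x_j$. Let $f(t)$ be the function $w\mapsto P(x+w)$ on $[-r,r]^{j-1}\times\{0\}^{n-j+1}$, equipped with the supremum norm. Then $f$ is a polynomial of degree at most $D$ and $\|f(t)\|=S_{j-1}(x)$. Put $f^*=\max_{[0,1]}\|f\|$. Apply the equivalence of norms on scalar polynomials, and Remez' inequality, to linear functionals of $f$. This gives
\[
O_j\le C_Drf^*,\qquad \mathrm{Leb}\{t\in[0,1]:\|f(t)\|\le(\beta/4)^Df^*\}\le\beta .
\]
Choose $c_D$ such that $C_Dr/\beta\le(\beta/4)^D$. On $E_j$ we then have $\max(2y,S_{j-1})<(\beta/4)^Df^*$. So if our unit segment meets $E_j$, it does so in a set of measure at most $\beta$, and $S_{j-1}>2y$ on a subset of measure at least $1-\beta\ge1/2$. Integration over the other coordinates and summation over $j$ yield
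\begin{equation}\label{PE}
\PP(E)\le2n\beta\,\PP(S_n>2y)=\tfrac\alpha2\,\PP(S_n>2y).
\end{equation}

Since $S_j\le S_{j-1}+O_j$, outside $E$ we have $\max(2y,S_j)\le(1+\beta)^j\max(2y,S_0)$. Hence, outside $E$,
\[
\sup_{w\in[-r,r]^n}\|P(x+w)-P(x)\|\le\sum_{j=1}^nO_j\le((1+\beta)^n-1)\max(2y,S_0)\le\alpha\max(y,S_0).
\]
Thus the event in the lemma is contained in $E$. It also follows that $\{S_n>2y\}\subset E\cup\{S_0\ge y\}$. Inserting this into \eqref{PE} gives $\PP(E)\le\alpha\PP(S_0\ge y)$.
\end{proof}

\subsection{Bounded distortion}
For an interval of integers $I\subset\{1,\dots,N\}$ put
\[
\Lambda_I=\max\|J_{a,b}\|,\qquad\Delta_I=\sup\|D\Phi_{a,b}(z)-J_{a,b}\|.
\]
Here $a\le b$ range over $I$, and $z$ ranges over all points with $\|\Phi_{a,j}(z)-x_j\|\le M^{-2\theta}$ for $a\le j\le b$.

\begin{prop}\label{dist}
For all $I$ and all $y\in[1,M^2]$,
\[
\PP(\Lambda_I\le y,\ \Delta_I>\eta y)\le\eta\,\PP(\Lambda_I\ge y/2)+\negl.
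\]
\end{prop}

\begin{proof}
Let $E=\cG\cap\{\Lambda_I\le y,\ \Delta_I>\eta y\}$.

\emph{Step 1: Gaussian coordinates.} For block $j$ consider the $mN_1$ orthonormal functions $h$ whose derivative is a multiple of the indicator of one subblock in one component. Let $B_j$ be the $d\times mN_1$ matrix with the columns $\sum_i\int A_j^{\sigma_i}(s)\,dh_i(s)$. By the observation after Lemma \ref{good}, on $\cG$ we have $\|B_j^\top\xi\|\ge R^{-c}\|\xi\|$ for all $\xi$.

Let $G$ be a standard Gaussian $mN_1\times d$ matrix independent of $W$. Given $W$, the matrix $B_jG$ has the law of $(B_jB_j^\top)^{1/2}G_0$ with a standard Gaussian $d\times d$ matrix $G_0$, and $\PP(\|G_0^{-1}\|>u)\le c/u$. So for each $W\in\cG$, with probability at least $1/2$ we have $\|G\|\le R^c$ and $\|(B_jG)^{-1}\|\le R^c$ for all $j$. Orthonormalize the columns of $G$ and use Fubini's theorem. We obtain a deterministic matrix $O$ with orthonormal columns such that
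\[
\PP(E)\le2\,\PP\bigl(E\cap\{\max_j\|(B_jO)^{-1}\|\le R^c\}\bigr).
\]
The columns of $O$ define orthonormal functions $h_{j,1},\dots,h_{j,d}$ for each block. Write
\[
W=W^\perp+\sum_{j=1}^N\sum_{i=1}^dg_{j,i}h_{j,i},
\]
where $g=(g_1,\dots,g_N)$ is standard Gaussian in $(\R^d)^N$ and independent of $W^\perp$. Let $E'$ be the part of $E$ on which $\|(B_jO)^{-1}\|\le R^c$ and $\|g_j\|\le R$ for all $j$. Then $\PP(E)\le2\PP(E')+\negl$.

From now on fix $W^\perp$. Then $\Phi_{j-1,j}(z)=F_j(z,g_j)$ with smooth functions $F_j$, and $\Xi(g)=(x_1,\dots,x_N)$ is a smooth map of $(\R^d)^N$ into itself.

\emph{Step 2: positions as coordinates.} Partition $(\R^d)^N$ into half-open cubes of side $M^{-\theta}$. Let $g^*$ belong to $E'$, put $x^*=\Xi(g^*)$ and $x_0^*=x_0$, and let $Q$ be the cube containing $x^*$. By \eqref{shift} and Lemma \ref{good}(ii), the derivatives of $F_j$ of orders $1$ to $k+2$ are bounded by $R^c$ on a ball of radius $R^{-c}$ around $(x^*_{j-1},g_j^*)$. At its center $D_gF_j=J_{j-1,j}B_jO$ has an inverse of norm at most $R^c$.

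The quantitative implicit function theorem provides balls around $(x^*_{j-1},x^*_j)$ and around $g_j^*$, with radii at least $R^{-c}$, having the following property. For $(z,z')$ in the first ball the equation $F_j(z,g_j)=z'$ has exactly one solution $g_j=\Gamma_j(z,z')$ in the second, and the derivatives of $\Gamma_j$ up to order $k+2$ are bounded by $R^c$. Since $M^{-\theta}$ is much smaller than these radii, the map $\Gamma(x)=(\Gamma_j(x_{j-1},x_j))_{j\le N}$ is defined on the concentric cube $3Q$, and $\Xi\circ\Gamma=\mathrm{id}$. We call $\Gamma(Q)$ a \emph{cell}.

Cells over different cubes are disjoint. Two cells over the same cube are disjoint or equal. Indeed, $\Xi$ is a local diffeomorphism at each point of a cell, so the set where two such maps $\Gamma$ agree is open and closed in $Q$. Thus the section of $E'$ is covered by countably many disjoint cells. For each of them we keep one choice of the functions $\Gamma_j$.

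In the coordinates $x\in Q$ the Gaussian measure on a cell has a density proportional to
\[
\prod_{j=1}^N\exp\bigl(-\tfrac12\|\Gamma_j(x_{j-1},x_j)\|^2\bigr)\,\bigl|\det D_gF_j(x_{j-1},\Gamma_j(x_{j-1},x_j))\bigr|^{-1}.
\]
The gradient of its logarithm is bounded by $R^c$. Hence the density varies on $Q$ by a factor of at most $2$.

\emph{Step 3: the estimate on a cell.} Put $C_j(z,z')=D_zF_j(z,\Gamma_j(z,z'))$, where $D_z$ acts on the first argument of $F_j$, and
\[
\Pi(x)=\bigl(C_b(x_{b-1},x_b)\cdots C_{a+1}(x_a,x_{a+1})\bigr)_{a\le b\text{ in }I}.
\]
We use the maximum of the operator norms for such families. For $x\in Q$ and $g=\Gamma(x)$ we have $\Pi(x)=(J_{a,b})$, so $\|\Pi(x)\|=\Lambda_I$. Let $z_j=\Phi_{a,j}(z)$ be an orbit as in the definition of $\Delta_I$, for the same $g$. Then $\Gamma_j(z_{j-1},z_j)=g_j$ by uniqueness. So $D\Phi_{a,b}(z)$ is the $(a,b)$-component of $\Pi$ at the point obtained from $x$ by replacing $x_j$ with $z_j$ for $a\le j\le b$. Consequently
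\begin{equation}\label{osc}
\Delta_I\le\sup\bigl\{\|\Pi(x+w)-\Pi(x)\|:w\in[-M^{-2\theta},M^{-2\theta}]^{dN}\bigr\}.
\end{equation}

Replace each $C_j$ in $\Pi$ by its Taylor polynomial of degree $k-1$ at $(x^*_{j-1},x^*_j)$ and call the result $P$. Each variable occurs in at most two factors, so $P$ has degree at most $2k-1$ in each variable. On $3Q$ the error in one factor is at most $R^cM^{-\theta k}\le M^{-6}/N$. Telescoping the products gives
\[
\|\Pi(x)-P(x)\|\le M^{-6}\|\Pi(x)\|\,\|P(x)\|,\qquad x\in3Q.
\]
In particular, $\|\Pi(x)-P(x)\|\le1/M$ whenever one of the two norms is at most $4M^2$.

Suppose that $\Gamma(x)$ belongs to $E'$. Then $\|P(x)\|\le2y$. Moreover, $\|P(x+w)-P(x)\|>\frac\eta4\max(y,\|P(x)\|)$ for some $w$ as in \eqref{osc}, since otherwise $\Delta_I\le\eta y/2+2/M\le\eta y$. Rescale $Q$ to the unit cube and apply Lemma \ref{poly} with $n=dN$, $D=2k-1$, $\alpha=\eta/4$ and $r=M^{-\theta}$. This is allowed because $\eta^{2k}=M^{-\theta/2}$ and $N\le R^c$. Since $\|P(x)\|\ge y$ implies $\|\Pi(x)\|\ge y/2$, we get
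\[
\mathrm{Leb}\{x\in Q:\Gamma(x)\in E'\}\le\tfrac\eta4\,\mathrm{Leb}\{x\in Q:\|\Pi(x)\|\ge y/2\}.
\]
Return to the Gaussian measure, sum over the cells and integrate over $W^\perp$. This yields $\PP(E')\le\frac\eta2\PP(\Lambda_I\ge y/2)$.
\end{proof}

\begin{lemma}\label{shadow}
Assume that $\Lambda_I\le y$ and $\Delta_I\le\eta y$.
\begin{itemize}
\item[(i)] If $a\le b$ are in $I$ and $2y\|z-x_a\|<M^{-2\theta}$, then
\[
\|\Phi_{a,b}(z)-x_b-J_{a,b}(z-x_a)\|\le\eta y\|z-x_a\|.
\]
\item[(ii)] Let $I=\{1,\dots,N\}$, $z_0=x_0$ and $\|z_j-\Phi_{j-1,j}(z_{j-1})\|\le\delta$ for all $j$, where $2Ny\delta<M^{-2\theta}$. Then $\|z_j-x_j\|\le2Ny\delta$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u_a(z)=\max_{j\in I,\,j\ge a}\|\Phi_{a,j}(z)-x_j\|$. On the open set $\{u_a<M^{-2\theta}\}$ the derivative $D\Phi_{a,j}$ is within $\eta y$ of $J_{a,j}$ and has norm at most $2y$. If $u_a(z)+2y\|z'-z\|<M^{-2\theta}$, the segment from $z$ to $z'$ therefore cannot leave this set, and $u_a(z')\le u_a(z)+2y\|z'-z\|$. Starting from $x_a$ we obtain (i). In (ii), induction gives $u_a(z_a)\le2ay\delta$.
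\end{proof}

\section{Proof of Theorem \ref{t1}}\label{lower}

We may assume that $n$ is large. Put
\[
M=n^{\gamma_+/(1-\theta)},\qquad r=M^{-1-3\theta}.
\]
Divide every subblock into $\lceil M^\beta\rceil$ half-open \emph{windows} of equal length $\delta$. Here $\beta=1$ for additive noise, $\beta=2$ for fully non-commutative noise, and $\beta=3/2$ otherwise. Thus $R^{-c}M^{-\beta}\le\delta\le M^{-\beta}$. We first construct shifts of $W$ that avoid any $n$ given windows and still move the solution in an expanding direction.

\begin{lemma}\label{invisible}
There is a set of at most $R^c$ labels $\iota$, each with a block $j=j(\iota)\ge2$, a component $i=i(\iota)$ and a random vector $v_\iota$, such that the following holds. For every set $S$ of at most $n$ windows there is a piecewise linear function $h_{\iota,S}$ with $\|h_{\iota,S}\|_H\le1$. It vanishes outside block $j$ and on the windows in $S$, and only its $i$-th component is nonzero. It ranges over a finite set of functions and depends on $W$ only through the other components. Outside a negligible event:
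\begin{itemize}
\item[(i)] $\|v_\iota\|\le R^c$ and $\|x_j(W+h_{\iota,S})-x_j(W)-rv_\iota\|\le rM^{-\theta/4}$ for all $\iota$ and $S$.
\item[(ii)] If $2\le a\le b$ and $\|J_{a,b}\|\ge M$, then some $\iota$ satisfies $a\le j(\iota)\le b$ and $\|J_{j(\iota),b}v_\iota\|\ge R^{-c}M$.
\end{itemize}
\end{lemma}

\begin{proof}
We verify (i) and (ii) on $\cG$. In the situation of (ii) we have $\|J_{a-1,b}\|\ge M/K$. Apply Lemma \ref{good}(iii) to a leading right singular vector of $J_{a-1,b}$. We get the left endpoint $s$ of a subblock of block $a$ and a field $U$ with
\begin{equation}\label{expand}
\|J_{a-1,b}A_a^U(s)\|\ge M/(2K^2).
\end{equation}

\emph{Case 1: the noise is not fully non-commutative.} The labels are the triples $\iota=(j,s,i)$, where $s$ is the left endpoint of a subblock of block $j$. Write $A=A_j^{\sigma_i}$ and put
\[
v_\iota=J_{j-1,j}\bigl(A(s)-A(t_j)\bigr).
\]
Since $J_{j-1,j}A_j^{\sigma_i}(t_j)=\sigma_i(x_j)$ and $A_j^{\sigma_i}(t_{j-1})=\sigma_i(x_{j-1})$, we have
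\[
J_{a-1,b}A_a^{\sigma_i}(s)-\sigma_i(x_b)=J_{a,b}v_{(a,s,i)}+\sum_{j=a+1}^bJ_{j,b}v_{(j,t_{j-1},i)}.
\]
Together with \eqref{expand} this proves (ii).

For a window endpoint $u$ let $H_u(t)=(1-|t-u|/\delta)_+$. Define the $i$-th component of $h=h_{\iota,S}$ as $r\sum_uH_u$. The sum is over all window endpoints in $(s,t_j)$ that are not endpoints of a window in $S$. Then $\dot h\neq0$ on at most $2n+2$ windows, and there $\|\dot h\|=r/\delta$. We have $n/\delta\le R^cM^2$, so $\|h\|_H^2\le(2n+2)r^2/\delta\le1$.

The integral $\int A\,dH_u$ is the mean of $A$ over $[u-\delta,u]$ minus its mean over $[u,u+\delta]$. Its norm is at most $K\delta^{1/3}$. The sum over all endpoints in $(s,t_j)$ telescopes, and we have omitted at most $2n$ terms. Hence
\[
\Bigl\|\int A\,dh_i-r(A(s)-A(t_j))\Bigr\|\le(2n+2)rK\delta^{1/3}.
\]
For additive noise \eqref{ito} shows that $A$ is $K$-Lipschitz, so $\delta^{1/3}$ can be replaced by $\delta$. In both situations the bound is at most $R^crM^{-\theta/2}$.

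It remains to estimate $x_j(W+h)-x_j(W)-J_{j-1,j}\int A\,dh_i$. If the noise is not additive, then $n^2=M^{1-\theta}$ and $h$ has total variation at most $(2n+2)r$. By \eqref{shift} and Lemma \ref{good}(ii) the remainder is at most $R^c(nr)^2\le rM^{-\theta}$. For additive noise the difference $Z$ of the shifted and the original solution satisfies
\[
Z(t)=\sigma h(t)+\int_{t_{j-1}}^t\bigl(\mu(X+Z)-\mu(X)\bigr)\,du
\]
on the block. Since $\tau L\le1$ and $\sup\|h\|\le r$, Gronwall's lemma shows that $\sup\|Z\|\le R^cr$ and that $Z$ is within $R^cr^2$ of the solution of the linearized equation. At time $t_j$ the latter equals $J_{j-1,j}\int A\,dh_i$. This proves (i).

\emph{Case 2: fully non-commutative noise.} The labels are $\iota=(j,s,i,i')$ with $s$ as before and $i'\ne i$. Put $c_0=\sqrt{2/(3\pi)}$ and
\[
v_\iota=-c_0J_{j-1,j}A_j^{[\sigma_{i'},\sigma_i]}(s).
\]
Then (ii) is \eqref{expand}. Consider the first $n_1=\lceil M^{2-\theta}\rceil$ windows $w$ after $s$. Let $H_w$ be the symmetric tent function of height one on $w$. Put $G_w=\int H_w\,dW\sim\mathcal N(0,\frac\delta3\mathrm{Id})$, and let $\zeta_w$ be the sign of the component $G_{w,i'}$. Define the $i$-th component of $h=h_{\iota,S}$ as
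\[
r'\sum_{w\notin S}\zeta_wH_w,\qquad r'=\frac{r}{n_1\sqrt\delta}.
\]
Then $\|h\|_H^2\le4r^2/(n_1\delta^2)\le1$.

Write $A=A_j^{\sigma_i}$ and $a_w=\int A(u)\,dH_w(u)=-\int H_w\,dA$. Note that $n_1\delta\le2M^{-\theta}$. By \eqref{ito} and the Burkholder--Davis--Gundy inequality, outside a negligible event and for all $\iota$ and $w$,
\[
\|G_w\|\le R\sqrt\delta,\qquad\Bigl\|a_w+\sum_{i''=1}^mA_j^{[\sigma_{i''},\sigma_i]}(s)\,G_{w,i''}\Bigr\|\le R^c\sqrt\delta\,M^{-\theta/2}.
\]
The vectors $\zeta_wG_w/\sqrt\delta$ are independent and identically distributed, with mean $c_0e_{i'}$. Outside a negligible event their average over the $n_1$ windows is within $Rn_1^{-1/2}$ of this mean. The set $S$ contains a fraction of at most $n/n_1\le M^{-\theta}$ of these windows. Therefore
\begin{equation}\label{first}
\Bigl\|r'\sum_{w\notin S}\zeta_wa_w+c_0rA_j^{[\sigma_{i'},\sigma_i]}(s)\Bigr\|\le R^crM^{-\theta/2}.
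\end{equation}

Let $Z$ solve \eqref{shift} with $z=x_{j-1}$, and let $Z_w$ be its value at the left endpoint of $w$. Suppose that $\|Z_w-x_{j-1}\|\le1/2$. Using $\int dH_w=0$ and the H\"older continuity of $D_zA$, we see that the increment of $Z$ over $w\notin S$ differs from $r'\zeta_wa_w$ by at most
\[
R^cr'\bigl(r'+\delta^{1/3}\|Z_w-x_{j-1}\|\bigr).
\]
We have $n_1r'\le1$, $r'\le R^crM^{\theta-1}$, $\delta^{1/3}\le M^{-2/3}$ and $r'\sum_w\|a_w\|\le R^cr$. Induction over the windows shows that $\|Z_w-x_{j-1}\|\le R^cr$ and that the errors sum to at most $rM^{-1/2}$. Now (i) follows from \eqref{first}, \eqref{shift} and Taylor's formula for $\Phi_{j-1,j}$.
\end{proof}

We turn to the proof of the theorem.

\emph{Step 1: expansion makes the shifts visible in the solution.} Put $\Lambda_*=\Lambda_{\{2,\dots,N\}}$. On $\cG$ we have $\Lambda\le R^c\Lambda_*$. Suppose that $\cG$ occurs and $\Lambda_*\ge M$. Choose a shortest interval $I=\{a,\dots,b\}$ with $a\ge2$ and $\|J_{a,b}\|\ge M$. Then $\Lambda_I\le KM$. By Proposition \ref{dist}, the probability that some interval $I\subset\{2,\dots,N\}$ satisfies $\Lambda_I\le KM$ and $\Delta_I>\eta KM$ is at most
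\[
N^2\eta\,\PP(\Lambda_*\ge M)+\negl\le\tfrac12\PP(\Lambda_*\ge M)+\negl.
\]
Outside this event and the exceptional event of Lemma \ref{invisible}, take $\iota$ from part (ii) of that lemma. By part (i) and Lemma \ref{shadow}(i) with $y=KM$, every $S$ satisfies
\[
\|x_b(W+h_{\iota,S})-x_b(W)\|\ge rM\bigl(R^{-c}-KM^{-\theta/4}-\eta R^c\bigr)>2M^{-4\theta}.
\]
Let $E_{\iota,b}$ be the event that the left-hand side exceeds $2M^{-4\theta}$ for all $S$. We have shown that
\begin{equation}\label{union}
\PP(\Lambda>R^cM)\le\PP(\Lambda_*\ge M)+\negl\le2\sum_\iota\sum_{b=2}^N\PP(E_{\iota,b})+\negl.
\end{equation}

\emph{Step 2: the method does not see the shifts.} Fix $\iota$, $b$ and an adaptive method $\widehat X$ with $\nu$ evaluations. Regard events as sets of paths and put $F=\{\|x_b-\widehat X\|>M^{-4\theta}\}$. On $\{\nu\le n\}$ let $S(W)$ be the set of windows that contain an evaluation site. Partition $\{\nu\le n\}$ into the finitely many sets
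\[
\Omega_{S,h}=\{\nu\le n,\ S(W)=S,\ h_{\iota,S}=h\}.
\]
Let $W\in\Omega_{S,h}$ and $u\in\R$. Then $h$ vanishes at all sites used for $W$. By induction over the evaluations, the method makes the same observations on $W+uh$ and returns the same output. The shift does not change $h_{\iota,S}$ either. Hence $\Omega_{S,h}$ is invariant under all shifts by multiples of $h$. Moreover, on $E_{\iota,b}\cap\Omega_{S,h}$ at least one of the paths $W$ and $W+h$ belongs to $F$.

Put $Z_h=\exp(\int\dot h\,dW-\frac12\|h\|_H^2)$. The Cameron--Martin formula and the invariance give, for $q>1$,
\begin{align*}
\PP(W\in\Omega_{S,h},\,W+h\in F)&=\EE[1_{\Omega_{S,h}\cap F}Z_h]\le R\,\PP(\Omega_{S,h}\cap F)+R^{1-q}\,\EE[1_{\Omega_{S,h}}Z_h^q],\\
\EE[1_{\Omega_{S,h}}Z_h^q]&=e^{(q^2-q)\|h\|_H^2/2}\,\PP(W+qh\in\Omega_{S,h})\le e^{q^2}\PP(\Omega_{S,h}).
\end{align*}
Since $q$ is arbitrary, summation over $(S,h)$ yields
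\begin{equation}\label{two}
\PP(E_{\iota,b})\le\PP(\nu>n)+(1+R)\,\PP(\|X(t_b)-\widehat X\|>M^{-4\theta})+\negl,
\end{equation}
uniformly in the method. For small $\theta$ and $\varepsilon$, \eqref{union} and \eqref{two} imply the first assertion of the theorem.

\emph{Step 3: the final time.} All our shifts vanish on $[0,\tau]$. So \eqref{two} remains true for methods that are given $W|_{[0,\tau]}$ and an independent random variable free of charge.

Assume that $\sigma(x_0)$ has rank $d$. Then the equation is uniformly elliptic on some ball $B(x_0,r_0)$. By \cite{Ar}, there is $C$ such that for $0<t\le T$ the transition density $p_t$ of the diffusion killed at the boundary of this ball satisfies
\begin{gather*}
p_t(x_0,x)\le Ct^{-d/2}\quad\text{for all }x,\\
p_t(x_0,x)\ge C^{-1}t^{-d/2}\quad\text{if }\|x-x_0\|\le\min(\sqrt t,r_0/2).
\end{gather*}
Let $\widehat X_T$ be a method for $X(T)$ with $\nu_T$ evaluations, and let $2\le b<N$. Put $u=\tau^2$ and $u'=u+T-t_b\in[\tau,T]$. Let $\Omega_0$ be the event that $X$ stays in $B(x_0,\sqrt\tau)$ up to time $u$. Its complement is negligible. By the two bounds,
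\[
\PP(\Omega_0,\ X(u)\in\cdot\,)\le R^c\,\PP(X(u')\in\cdot\,).
\]
On $\Omega_0$ use the independent random variable to draw a path on $[0,u']$ from the law of $W|_{[0,u']}$ given $X(u')=x$, evaluated at $x=X(u)$. Continue this path with the increments of $W$ on $[u,t_b]$, and call the result $W'$.

The law of $W'$ on $\Omega_0$ is dominated by $R^c$ times the Wiener measure on $[0,T]$. Since the equation is autonomous, $X(T;W')=X(t_b;W)$ almost surely on $\Omega_0$. Each evaluation of $W'$ requires at most one evaluation of $W$. Apply \eqref{two} to the method that returns $\widehat X_T(W')$ on $\Omega_0$ and zero otherwise. We obtain
\[
\PP(E_{\iota,b})\le R^c\bigl(\PP(\nu_T>n)+\PP(\|X(T)-\widehat X_T\|>M^{-4\theta})\bigr)+\negl.
\]
For $b=N$ this is \eqref{two} itself. In view of \eqref{union} the proof is complete.\qed

\section{Proof of Theorem \ref{t2}}\label{upper}

Write $\gamma=\gamma_-$ and $I=\{1,\dots,N\}$. For $1\le y\le M$ put $\cG_y=\cG\cap\{\Lambda_I\le y,\ \Delta_I\le\eta y\}$. On $\cG$ we have $\Lambda_I\le\Lambda$. Since $q<\kappa$, Proposition \ref{dist} gives
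\begin{equation}\label{tail}
\PP(\cG_y^{\,\mathsf c})\le2\PP(\Lambda\ge y/2)+\negl\le Cy^{-q}.
\end{equation}

Let $Y$ be an Euler scheme with step size $T/n$ for the modified equation, started at a grid point not later than $t_{j-1}$ from a deterministic value. Since $\tau L^2\le1$, the classical error analysis on one block yields, for all $q'\ge2$,
\begin{equation}\label{local}
\Bigl(\EE\sup_{t\in[t_{j-1},t_j]}\|Y(t)-\varphi_{t_{j-1},t}(Y(t_{j-1}))\|^{q'}\Bigr)^{1/q'}\le C_{q'}R^cn^{-\gamma}.
\end{equation}
Indeed, for $\gamma=1/2$ this follows from the Burkholder--Davis--Gundy inequality and Gronwall's lemma, because $Y(t)-Y(\underline t)$ is of order $Ln^{-1/2}$ in $L_{q'}$. For additive noise expand $\mu(Y(t))-\mu(Y(\underline t))$ by It\^o's formula and interchange the order of integration. This shows that the running time integral of this difference is of order $R^cn^{-1}$ in $L_{q'}$, uniformly in time.

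\emph{Proof of} (i). Put $M=n^\gamma$ and start $Y$ at $x_0$. Outside a negligible event all the suprema in \eqref{local} are at most $R^c/M$. Let $1\le y\le M^{1-3\theta}$. If also $\cG_y$ occurs, Lemma \ref{shadow}(ii) with $z_j=Y(t_j)$ and Lemma \ref{good}(ii) give
\[
\sup_{t\le T}\|X(t)-Y(t)\|\le R^cy/M\le y/M^{1-3\theta}\le1.
\]
In particular $Y$ stays in $B(0,2R)$, and so $Y=Y_n$. By \eqref{tail},
\[
\PP\Bigl(\sup_{t\le T}\|X(t)-Y_n(t)\|>u\Bigr)\le C(uM^{1-3\theta})^{-q},\qquad0<u\le1.
\]
Integrate against $pu^{p-1}du$ over $(0,1]$. Since $q<p$, we get the bound $Cn^{-\gamma q(1-3\theta)}$. To remove the factor $1-3\theta$, apply this with a slightly larger $q$ and a small $\theta$.

\emph{Proof of} (ii). We refine the grid until a computable error bound is small. Let $n_*$ be a large power of two and put $M=n_*^\gamma$. For $n\in\{N,2N,4N,\dots,n_*\}$ let $Y_j^n(z,\cdot)$ be the Euler scheme for the modified equation on block $j$, with step size $T/n$ and initial value $z$. Put $\delta_n=R^{c_1}n^{-\gamma}$. Let $\mathcal Z_n$ be the set of all sequences $z_0=x_0$, $z_1,\dots,z_N\in M^{-1}\mathbb Z^d\cap B(0,2R)$ with
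\[
\|z_j-Y_j^n(z_{j-1},t_j)\|\le\delta_n,\qquad j=1,\dots,N.
\]
This set is determined by the values of $W$ on the grid with $n$ steps.

There are only polynomially many lattice points. So by \eqref{local} and Lemma \ref{good}(ii) we can choose the constant $c_1$ such that, outside a negligible event, the following holds for all $n$. The Euler error on a block is at most $\delta_n/2$ for $x_0$ and all lattice points as initial values. The sequence $x_1,\dots,x_N$, rounded to the lattice, defines an element of $\mathcal Z_n$. Every element of $\mathcal Z_n$ satisfies $\|z_j-\Phi_{j-1,j}(z_{j-1})\|\le2\delta_n$.

Let $d_n$ be the sum of $\delta_n$ and the diameter of $\mathcal Z_n$ in the norm $\max_j\|z_j\|$, with $d_n=\infty$ if $\mathcal Z_n$ is empty. Put
\[
b_n=M^{-3\theta}(n/n_*)^{1/p}.
\]
Let $t$ lie in block $j$. The method stops at the first $n$ with $d_n\le b_n$, picks an element of $\mathcal Z_n$ and returns $Y_j^n(z_{j-1},t)$. It returns zero instead if this vector has norm larger than $2R$, or if $d_n>b_n$ for all $n\le n_*$. Outside the negligible event, a successful stop at $n$ has error at most $\delta_n+Kd_n\le(n/n_*)^{1/p}$.

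Apply Lemma \ref{shadow}(ii) with $\delta=2\delta_n$ and $y=b_n/(9N\delta_n)\le M$. If $y\ge1$, it gives $d_n\le b_n$ on $\cG_y$, outside the negligible event. By \eqref{tail}, and trivially if $y<1$,
\[
\PP(d_n>b_n)\le CM^{4\theta q}n^{-\gamma q}(n_*/n)^{q/p}\le CM^{4\theta q}\,n_*^{1-\gamma q}/n,
\]
where the last step uses $q(\gamma+1/p)\le1$. The grids are nested. Hence
\[
\EE\nu\le N+1+\sum_nn\,\PP(d_n>b_n)\le CM^{5\theta q}n_*^{1-\gamma q}.
\]
Using (A2) on the negligible event we also get
\[
\EE\|X(t)-\widehat X\|^p\le\frac{\EE\nu}{n_*}+R^p\,\PP(d_{n_*}>b_{n_*})+\negl\le CM^{5\theta q}n_*^{-\gamma q}.
\]
Both bounds are uniform in $t$. Since $n_*$ runs through all large powers of two and $\theta$ is arbitrarily small, (ii) follows.\qed

\section{Proof of Theorem \ref{t3}}\label{example}

The drift in \eqref{ex} produces a shear, and the noise turns this shear into exponential growth. For this mechanism see \cite{LY}, and see \cite{CES} for strong completeness of flows with strong shear. The scaling used below is that of Pinsky and Wihstutz \cite{PW}. In this section $c$ and $C$ depend only on $\ell$ and $T$.

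Put $r=|X|$ and $\Theta(t)=\int_0^tr^{2\ell}\,ds$. Then $e^{-\mathrm i\Theta}X=\int e^{-\mathrm i\Theta}dW$ is a planar Brownian motion. This gives (A2), while (A1) and (A3) are clear.

For $t>0$ write $X=re^{\mathrm i\phi}$, and define independent Brownian motions $B_1,B_2$ by $dB_1+\mathrm i\,dB_2=e^{-\mathrm i\phi}dW$. The process $r$ is a Bessel process driven by $B_1$, and hence a function of $B_1$. Fix a unit vector $v$ and write $J(t)v=e^{\mathrm i\phi}(u+\mathrm iw)$. Since $d\phi=r^{2\ell}dt+r^{-1}dB_2$, the variational equation becomes
\begin{equation}\label{uw}
du=r^{-1}w\circ dB_2,\qquad dw=2\ell r^{2\ell}u\,dt-r^{-1}u\circ dB_2.
\end{equation}

\begin{lemma}\label{corrector}
There exist $\lambda>0$ and a smooth function $G$ on $\R^2\setminus\{0\}$ such that $G(ta,tw)=G(a,w)+\ln t$ for $t>0$ and $(a\partial_w+\frac12w^2\partial_a^2)G=\lambda$.
\end{lemma}

\begin{proof}
For $G=\ln|w|+\psi(a/w)$ and $f=\psi'$ the equation reads $\frac12f'(z)-z^2f(z)+z=\lambda$. It is solved by
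\[
f(z)=2\int_z^\infty(x-\lambda)e^{2(z^3-x^3)/3}dx=2\int_0^\infty(z+t-\lambda)e^{-2t(z+t/2)^2-t^3/6}\,dt.
\]
Repeated integration by parts shows that $f$ has the same termwise differentiable asymptotic expansion $1/z-\lambda/z^2+\dots$ at $+\infty$ and at $-\infty$. Thus $G$ extends smoothly across $w=0$, provided that $\psi(z)-\ln|z|$ has equal limits at $\pm\infty$. The difference of these limits is
\[
\lim_{y\to\infty}\int_{-y}^yf(z)\,dz=2\int_0^\infty\Bigl(\frac t2-\lambda\Bigr)\sqrt{\frac{\pi}{2t}}\,e^{-t^3/6}\,dt.
\]
Here we have split $z+t-\lambda=(z+t/2)+(t/2-\lambda)$. The first part contributes at most $2\int_0^\infty yt\,e^{-2t(y-t/2)^2-t^3/6}dt$ in modulus, which tends to zero. The right-hand side vanishes for exactly one $\lambda$, and this $\lambda$ is positive.
\end{proof}

Put $s(r)=(2\ell r^{2\ell+2})^{1/3}$ and $\omega(r)=s(r)^2/r^2=(2\ell)^{2/3}r^{(4\ell-2)/3}$. In the variables $a=s(r)u$ and $w$, the drift field and the noise field of \eqref{uw} are
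\[
\omega(r)\,a\partial_w\qquad\text{and}\qquad\sqrt{\omega(r)}\,\bigl(w\partial_a-s(r)^{-2}a\partial_w\bigr).
\]
On functions of $(a,w)$ the derivative $\partial_r$ acts as $(s'/s)a\partial_a$. Applying one or more linear vector fields to $G$ gives a bounded function. Let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
H=\chi(r)\,G(s(r)u,w)+(1-\chi(r))\ln\|J(t)v\|.
\]
Since $\omega/s^2=r^{-2}$, It\^o's formula and Lemma \ref{corrector} give
\[
dH=(\lambda\omega(r)+O(1))\,dt+O(1)\,dB_1+O(1+\sqrt{\omega(r)})\,dB_2.
\]
Moreover, $|H-\ln\|J(t)v\||\le C\ln(2+r)$. With $S(t)=\int_0^t\omega(r)\,dt'$ we obtain
\begin{equation}\label{logJ}
\ln\|J(t)v\|=\lambda S(t)+M_1(t)+M_2(t)+O\bigl(\ln(2+\max r)\bigr),
\end{equation}
where $M_i$ is a stochastic integral with respect to $B_i$, $\langle M_1\rangle_T\le C$ and $\langle M_2\rangle_T\le C(1+S(T))$. The Gaussian tails of $\max_{[0,T]}r$ and $\min_{[T/2,T]}r$ show that for large $y$,
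\begin{equation}\label{Stail}
\exp(-Cy^{3/(2\ell-1)})\le\PP(S(T)>y)\le\exp(-cy^{3/(2\ell-1)}).
\end{equation}

By \eqref{logJ} and the exponential martingale inequality, for $1\le z\le y/(2\lambda)$,
\[
\PP\Bigl(\sup_{t\le T}\ln\|J(t)v\|>y\Bigr)\le\PP(S(T)>z)+Ce^{-cy^2/z}.
\]
For $\ell=1$ the choice $z=\sqrt y$ gives the bound $Ce^{-cy^{3/2}}$. For $\ell=2$ the choice $z=y/(2\lambda)$ gives $Ce^{-cy}$. The drift is divergence free, so $\det J(t)=1$, $\|J(t)^{-1}\|=\|J(t)\|$ and $\Lambda\le\sup_t\|J(t)\|^2$. Hence $\kappa=\infty$ for $\ell=1$ and $\kappa>0$ for $\ell=2$.

Finally, given $B_1$, the variable $M_2(T)$ is centered with variance at most $C(1+S(T))$. For large $y$, on $\{S(T)>y\}$ it therefore exceeds $-\lambda S(T)/4$ with conditional probability at least $1/2$. By \eqref{logJ},
\[
\PP(\ln\Lambda>\lambda y/2)\ge\tfrac12\PP(S(T)>y)-Ce^{-cy^2}.
\]
For $\ell\ge2$ we conclude from \eqref{Stail} that $\PP(\ln\Lambda>y)\ge\exp(-Cy^{3/(2\ell-1)})$ for large $y$. This gives $\kappa<\infty$ for $\ell=2$ and the asserted bound for $\ell\ge3$.\qed

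\end{document}
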